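\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mct}{mct}

\begin{document}

\begin{center}
\large \bf Cyclic covers of Fano-Mori fibre spaces:\\
a short proof and two counterexamples
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
Pukhlikov stated that the rationally connected cyclic covers of a
sufficiently twisted Fano-Mori fibre space, whose fibres have global
thresholds at least 1, come from the base. We give a short proof for
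covers of any degree, using one boundary divisor and one rational
curve. Two of the original hypotheses are not needed. Two others have
to be corrected: we show by examples that the statement is false if
either correction is omitted.

Bibliography: 15 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Primitive Fano varieties.} The ground field is $\CC$. Let
$F$ be a factorial terminal Fano variety with $\Pic F\cong\ZZ$; it is
{\it primitive} if $K_F$ generates $\Pic F$. We write
$\ct(F)\geqslant 1$ if the pair $(F,\frac1nD)$ is canonical for all
$n\geqslant 1$ and all $D\in|-nK_F|$. Here ``canonical'' means that
all exceptional divisors have non-negative discrepancy. Such a variety
is called {\it divisorially canonical}. We write $\lct(F)\geqslant 1$
if all these pairs are log canonical, and $\mct(F)\geqslant 1$ if they
are canonical whenever $D$ is a general member of a mobile linear
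system.

Pukhlikov proved in \cite{P20,P21} that a divisorially canonical
primitive Fano variety has no non-trivial rationally connected cyclic
rational cover. Our subject is the relative version of this fact,
\cite[Theorem 0.3]{P23}. All our references to \cite{P23} are to the
arXiv text; we have not seen the journal version.\vspace{0.3cm}

{\bf 0.2. Fano-Mori fibre spaces.} Let $\pi\colon V\to S$ be a
surjective morphism of projective varieties, with $S$ non-singular and
rationally connected. It is a {\it Fano-Mori fibre space} if $V$ is
factorial and terminal,
$$
\Pic V=\ZZ K_V\oplus\pi^*\Pic S,
$$
and all scheme-theoretic fibres $F_s$ are integral factorial terminal
Fano varieties of dimension $\dim V-\dim S\geqslant 3$ with
$\Pic F_s\cong\ZZ$. It is {\it stable} if it remains a Fano-Mori fibre
space after any birational base change $S^+\to S$ with $S^+$
non-singular and projective. The hypotheses of
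\cite[Theorem 0.3]{P23} are stability and the following three
conditions, in which $F$ is the class of a fibre.

(i) $\lct(F_s)\geqslant 1$ and $\mct(F_s)\geqslant 1$ for all
$s\in S$.

(ii) If $|-nK_V+\pi^*Y|$ contains a mobile system, then $Y$ is
pseudo-effective.

(iii) If $\overline C$ belongs to a family of irreducible curves
covering a dense subset of $S$, then no positive multiple of the
numerical class $-(K_V\cdot\pi^{-1}(\overline C))-F$ is the class of
an effective cycle.\vspace{0.3cm}

{\bf 0.3. Galois rational covers.} A dominant map
$X\dashrightarrow V$ is a {\it cyclic rational cover} of degree $d$ if
$\CC(X)/\CC(V)$ is a cyclic Galois extension of degree $d$. It is {\it
pulled back from the base} if $X$ is birational over $V$ to
$V\times_SZ$ for a cyclic rational cover $Z\dashrightarrow S$ of
degree $d$. In that case $X$ dominates $Z$, so $Z$ is rationally
connected if $X$ is.

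Theorem 0.3 of \cite{P23} asserts that, given stability and (i)--(iii),
every rationally connected cyclic rational cover of prime degree is
pulled back from the base. {\it In this literal form the assertion is
false}, see Theorem 0.2 below. We prove the following corrected form.

{\bf Theorem 0.1.} {\it Let $\pi\colon V\to S$ be a Fano-Mori fibre
space satisfying {\rm (iii)} and the conditions

{\rm (a)} $\lct(F_s)\geqslant 1$ for all $s\in S$, and
$\ct(F_s)\geqslant 1$ for general $s\in S$,

{\rm (b)} if $\dim S=1$, then $-K_V$ is not big.

\noindent Then every cyclic rational cover $X\dashrightarrow V$, of
any degree, with $X$ rationally connected, is pulled back from the
base.}

Stability and (ii) are not assumed. Condition (a) holds when all
fibres are divisorially canonical, which is the setting announced in
the abstract of \cite{P23}. Condition (b) is empty unless $S=\PP^1$.

{\bf Corollary 0.1.} {\it Under the hypotheses of Theorem 0.1, if $S$
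has no rationally connected cyclic rational cover of degree $d$, then
neither has $V$. If $S$ has no rationally connected Galois rational
cover with a non-perfect group, then neither has $V$.}

For the second claim, note that a non-perfect finite group has a
quotient of prime order, and that a quotient of a rationally connected
variety is rationally connected.\vspace{0.3cm}

{\bf 0.4. Explicit examples.} Theorem 0.1 applies to all the
fibrations into hypersurfaces in \cite[Subsection 0.4]{P23}. Their
fibres are divisorially canonical, and for $S=\PP^1$ the proof of
\cite[Theorem 5]{P15} shows that $-NK_V-F$ is not effective for any
$N\geqslant 1$, which is (b). The next result shows that neither of
our two corrections can be left out.

{\bf Theorem 0.2.} {\it There are stable Fano-Mori fibre spaces which
satisfy {\rm (i)--(iii)} and have a rationally connected rational
double cover not pulled back from the base. Such examples exist

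{\rm (1)} over $\PP^1$, satisfying also {\rm (a)},

{\rm (2)} over $\PP^r$ for every $r\geqslant 1$, satisfying also
{\rm (b)}.}\vspace{0.3cm}

{\bf 0.5. The structure of the paper and general remarks.} The whole
proof of Theorem 0.1 is in \S\S 1--2. In \S 1 we write the cover as
$\xi^d=\varphi$. Unless it comes from the base, the fractional part of
$\frac1d\dv\varphi$ gives a boundary that is anticanonical on the
fibres, and after a base change the resulting pair is canonical. In
\S 2 the Hurwitz formula, evaluated on a rational curve, gives a
contradiction. Theorem 0.2 is proved in \S\S 3--4, which are
independent of \S\S 1--2.

The argument of \cite{P23} resolves two families of curves, builds a
non-singular model of the cover in codimension one by the procedure of
\cite{P20,P21}, and treats three cases according to the degree of the
branch divisor. We need neither the resolutions nor the model. Since
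our boundary remembers the multiplicities of $\varphi$ modulo $d$, its
degree is an integer, and all non-zero degrees are excluded together.

The idea of testing the Hurwitz formula on rational curves is
Pukhlikov's \cite{P20}. So is the scheme of modifying the base,
applying inversion of adjunction and restricting to the preimage of a
curve \cite{P05,P15,P23}. Fractional parts of divisors are a standard
tool for cyclic covers \cite[\S 3]{EV}. Besides resolution of
singularities and textbook facts, \S\S 1--2 use two results.

{\it Inversion of adjunction} \cite{Kaw}. Let $T$ be a normal Cartier
divisor on a normal Gorenstein variety $W$, and $B$ an effective
$\QQ$-Cartier divisor containing no component of $T$. If $(T,B|_T)$ is
log canonical, then so is $(W,T+B)$ near $T$.

{\it Very free curves} \cite[II.3.7, IV.3.9]{Kol96}. Two general
points of a non-singular projective rationally connected variety $X$
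lie on a curve $\gamma\colon\PP^1\to X$ with $\gamma^*T_X$ ample. The
deformations of such a curve cover a dense subset of $X$. A general
deformation fixing $\gamma(0)$ maps $\PP^1\setminus\{0\}$ into the
complement of any given closed set of codimension $\geqslant 2$.


\section{The boundary of a cyclic cover}

In this section we attach a canonical pair to every cyclic cover that
is not pulled back from the base. We assume the hypotheses of Theorem
0.1.

The morphism $\pi$ is flat, since $V$ is Cohen-Macaulay, $S$ is
non-singular and the fibres have constant dimension. The fibres are
integral, normal and Gorenstein. Hence after any base change to a
non-singular variety the total space is normal and Gorenstein, and
each vertical prime divisor is the pull back of a prime divisor of the
base. (A prime divisor is {\it horizontal} if it dominates the base,
and {\it vertical} otherwise.)\vspace{0.3cm}

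{\bf 1.1. The fractional part.} By Kummer theory,
$\CC(X)=\CC(V)(\xi)$ with $\xi^d=\varphi\in\CC(V)^*$. Write
$$
\tfrac1d\dv\varphi=I+\Delta+(\mbox{a vertical $\QQ$-divisor}),
$$
where $I$ and $\Delta$ are horizontal, $I$ is integral and the
coefficients of $\Delta$ lie in $[0,1)$. Modulo divisors from $S$ we
have $I\sim kK_V$ for an {\it integer} $k$, and therefore
$\Delta\sim_\QQ-kK_V$. Restriction to a general fibre shows that
$k\geqslant 0$, and that $k=0$ only if $\Delta=0$.

{\bf Proposition 1.1.} {\it If $k=0$, then the cover is pulled back
from the base.}

{\bf Proof.} There is $\psi\in\CC(V)^*$ such that $I-\dv\psi$ is
vertical. The function $(\xi/\psi)^d=\varphi/\psi^d$ has no zeros or
poles on the generic fibre of $\pi$, so it lies in $\CC(S)$. Define
$Z$ by $\CC(Z)=\CC(S)(\xi/\psi)$. Since $\xi/\psi$ has degree $d$ even
over $\CC(V)$, this is a cyclic extension of degree $d$, and
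$\CC(X)=\CC(V)\otimes_{\CC(S)}\CC(Z)$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. The canonical pair.} Assume from now on that $k\geqslant 1$,
and set $B=\frac1k\Delta$. Let $S^+\to S$, with $S^+$ non-singular and
projective, be a birational morphism resolving the rational map
$$
S\dashrightarrow\mathop{\rm Hilb}V,\qquad
s\mapsto\mathop{\rm Supp}B\cap F_s.
$$
Put $V^+=V\times_SS^+$, with projections $\lambda\colon V^+\to V$ and
$\pi_+\colon V^+\to S^+$, and let $B^+$ be the horizontal part of
$\lambda^*B$. Its support lies in the flat family pulled back from the
Hilbert scheme, so {\it $B^+$ contains no fibre of $\pi_+$}. For some
$\QQ$-divisor $Y$ on $S^+$ we have
\begin{equation}\label{classes}
B^+\sim_\QQ-\lambda^*K_V+\pi_+^*Y,\qquad
K_{V^+}=\lambda^*K_V+\pi_+^*K_{S^+/S},
\end{equation}
and $K_{S^+/S}$ is effective because $S$ is non-singular. For a prime
divisor $E$ over $V^+$ let $a(E)$ be its discrepancy with respect to
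$(V^+,B^+)$.

{\bf Proposition 1.2.} {\it If $E$ is exceptional over $V^+$, then
$a(E)\geqslant 0$.}

{\bf Proof.} Let $T\subset S^+$ be the image of the centre of $E$.

If $T=S^+$, take a resolution of $V^+$ on which $E$ appears and
restrict it to a general fibre $F$. Then $E$ cuts out exceptional
divisors over $F$ whose discrepancy with respect to $(F,B^+|_F)$ is
$a(E)$. As $B^+|_F\sim_\QQ-K_F$ and $\ct(F)\geqslant 1$, we get
$a(E)\geqslant 0$.

If $T\neq S^+$, choose local coordinates $t_1,\dots,t_r$ on $S^+$ at a
non-singular point of $T$, with $t_1|_T=0$. Let $F$ be the fibre over
that point. The pair $(F,B^+|_F)$ is log canonical, since
$\lct(F)\geqslant 1$. Apply inversion of adjunction along the chain
$$
F=\{t_1=\dots=t_r=0\}\subset\dots\subset\{t_1=0\}\subset V^+.
$$
It shows that $(V^+,B^++\{t_1=0\})$ is log canonical near $F$. The
centre of $E$ meets $F$ and lies in $\{t_1=0\}$, so
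$a(E)\geqslant-1+\ord_Et_1\geqslant 0$. Q.E.D.


\section{Exclusion of the case $k\geqslant 1$}

In this section we derive a contradiction from $k\geqslant 1$.
Replacing $X$ by a birational model, we assume that it is non-singular
and projective and that the cover is a morphism
$\sigma\colon X\to V^+$. Set $h=\pi_+\circ\sigma$.\vspace{0.3cm}

{\bf 2.1. The Hurwitz formula.} Define $K_{V^+}$ by a rational form of
top degree, and $K_X$ by the pull back of that form.

{\bf Proposition 2.1.} {\it The divisor $K_X-\sigma^*(K_{V^+}+B^+)$ is
effective.}

{\bf Proof.} Let $P\subset X$ be a prime divisor. The restriction of
$\ord_P$ to $\CC(V)$ is $e\cdot\ord_E$ for an integer $e\geqslant 1$
and a prime divisor $E$ over $V^+$ \cite[Lemma 2.45]{KM}. By the
Hurwitz formula at the generic point of $P$, the coefficient of $P$ in
our divisor is
$$
e\cdot a(E)+e-1.
$$
If $E$ is exceptional, this is non-negative by Proposition 1.2. If $E$
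is a vertical divisor on $V^+$, then $a(E)=0$. If $E$ is a horizontal
divisor on $V^+$, then, with braces denoting the fractional part,
$$
-a(E)=\frac1k\left\{\frac{\ord_E\varphi}{d}\right\}
=\frac1k\left\{\frac{\ord_P\xi}{e}\right\}\leqslant 1-\frac1e.
$$
Q.E.D.\vspace{0.3cm}

{\bf 2.2. A rational curve.} By (\ref{classes}) and Proposition 2.1,
$K_X-h^*Y$ is $\QQ$-linearly equivalent to an effective divisor. So
every very free curve $\gamma\colon\PP^1\to X$ satisfies
\begin{equation}\label{degree}
y:=\deg\gamma^*h^*Y\leqslant\deg\gamma^*K_X\leqslant-1.
\end{equation}
If $S$ is a point, this is absurd. If $\dim S=1$, then
$S^+=S=\PP^1$ and $B\sim_\QQ-K_V-\varepsilon F$ with $\varepsilon>0$.
Thus $-K_V$ is a positive combination of $B$ and an ample class
$-K_V+mF$, $m\gg 0$. It is therefore big, contrary to (b).

Let $\dim S\geqslant 2$, and let $\rho\colon X\to S$ be the
projection. We can choose $\gamma$ so that $\rho\gamma$ is birational
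onto its image $\overline C$. Indeed, take a very free curve through
two general points, and place $0$ at a general point of $\PP^1$. Then
$\rho\gamma$ is an immersion at $0$, and the fibre of $\rho$ over
$s=\rho\gamma(0)$ has codimension $\dim S\geqslant 2$. After a general
deformation fixing $\gamma(0)$, the scheme $(\rho\gamma)^{-1}(s)$ is
the reduced point $0$, which gives birationality. The deformations of
$\gamma$ put $\overline C$ in a family covering a dense subset of $S$.

Now $V^+\times_{S^+}\PP^1$ maps birationally onto
$\pi^{-1}(\overline C)$. Since $B^+$ contains no fibre, its pull back
to this variety is an effective $\QQ$-divisor. By (\ref{classes}), the
image of that divisor in $V$ is an effective $\QQ$-cycle of class
$$
-(K_V\cdot\pi^{-1}(\overline C))+yF.
$$
By (\ref{degree}) it stays effective when we add $(-y-1)F$. This
contradicts (iii). Hence $k=0$, and Proposition 1.1 applies. Q.E.D.
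for Theorem 0.1.


\section{A counterexample over the line}

In this section we prove part (1) of Theorem 0.2.\vspace{0.3cm}

{\bf 3.1. Bidouble covers.} Both counterexamples come from one
construction. Let $f,g$ be forms on $\PP^m$ of positive even degrees
with $\deg f+\deg g=2m$, defining non-singular hypersurfaces that meet
transversally. The equations $u^2=f$, $v^2=g$ define a non-singular
irreducible cover $X(f,g)\to\PP^m$ of degree 4. Its canonical sheaf is
the pull back of ${\cal O}(-m-1+m)={\cal O}(-1)$. So $X(f,g)$ is Fano,
and hence rationally connected \cite[V.2]{Kol96}.\vspace{0.3cm}

{\bf 3.2. The fibre space.} Take general forms $f,g$ of degree 12 on
$\PP^{12}$, and let
$$
V=\{t_0^2f=t_1^2g\}\subset\PP^{12}\times\PP^1,\qquad S=\PP^1.
$$
This variety is non-singular. Let $H$ be the pull back of the
hyperplane class of $\PP^{12}$. Then $K_V=-H$, and
$\Pic V=\ZZ H\oplus\ZZ F$ by the Lefschetz theorem.

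By \cite[Theorem 4]{P15}, outside a subset of codimension at least 10
in their parameter space, the hypersurfaces of degree 12 in $\PP^{12}$
are primitive Fano varieties with $\lct\geqslant 1$ and
$\mct\geqslant 1$. By \cite[Theorem 2]{P05}, a general one has
$\ct\geqslant 1$. Our fibres are the members of a general pencil, so
$V/\PP^1$ is a Fano-Mori fibre space satisfying (i) and (a). Stability
is automatic over a curve.

The curves $\{x\}\times\PP^1$ with $f(x)=g(x)=0$ sweep out a divisor
$D\subset V$, and $nH+lF$ has degree $l$ on them. So $l\geqslant 0$
for a mobile system, which is (ii). The class $H$ is nef and
$(H-F)\cdot H^{11}=2-12<0$, which gives (iii).

The map $X(f,g)\dashrightarrow V$, $(x,u,v)\mapsto(x,(v:u))$, is a
rationally connected double cover. It is obtained by extracting the
square root of $g/x_0^{12}$. As $g$ cuts out a reduced divisor on a
general fibre, the cover is ramified along the horizontal divisor $D$.
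So it is not pulled back from the base. Q.E.D. for part (1).

{\bf Remark 3.1.} Here $D\sim-12K_V-2F$. In
\cite[Subsection 2.1]{P23} the horizontal branch divisor is written as
$-nK_V+\pi^*Y$ with $Y$ pseudo-effective. But (ii) gives this only for
mobile divisors, and it fails for $D$.


\section{The mobile threshold is not sufficient}

In this section we prove part (2) of Theorem 0.2. The fibres are
hypersurfaces $x_0^2g=f$. (Weighted hypersurfaces with a similar
geometry were used for another purpose in \cite{CSZ}.) Subsections 4.1
and 4.3 adapt Pukhlikov's technique from \cite{P05,P15} to this
family. We use the following facts.

(F1) A projective hypersurface of dimension $\geqslant 3$ whose
singular locus has codimension $\geqslant 4$ is factorial, and its
Picard group is generated by the hyperplane class $H$. The
factoriality statement is local \cite[XI, XII]{SGA2}. Hypersurface
double points whose quadratic part has rank $\geqslant 5$ are terminal
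\cite[1.42]{Kol13}.

(F2) Let $G\sim nH$ be an effective divisor on a non-singular
hypersurface $W\subset\PP^N$, $N\geqslant 4$. Then
$\mult_CG\leqslant n$ for every curve $C\subset W$
\cite[Proposition 5]{P02}. If $\deg W<N$, then $(W,\frac1nG)$ is log
canonical \cite{Ch}.

(F3) Let $B$ be an effective $\QQ$-Cartier divisor on a terminal
variety. On any resolution, the non log canonical locus of the crepant
pull back of the pair meets every fibre in a connected set. This is
the connectedness theorem \cite[Theorem 5.48]{KM}, applied to
$(1-\varepsilon)B$.\vspace{0.3cm}

{\bf 4.1. The fibres.} Let $c$ be a large integer and $M=6c$. Fix a
form $g(x_1,\dots,x_M)$ of degree $M-2$ defining a non-singular
hypersurface in $\PP^{M-1}$. For a form $f(x_1,\dots,x_M)$ of degree
$M$ set
$$
F=\{x_0^2g=f\}\subset\PP^M,\qquad o=(1:0:\dots:0).
$$
The charts $x_i=1$, $i\geqslant 1$, cover $F\setminus\{o\}$. At a
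point $P\in F$ of such a chart, expand the equation into homogeneous
parts $q_1+\dots+q_M$ in affine coordinates centred at $P$. Call $f$
{\it regular} if, for all these charts and points,

(R1) the rank of $q_2$ is at least $5c$,

(R2) $q_2,\dots,q_{4c}$ restrict to a regular sequence on every linear
subspace $\Pi\ni P$ of codimension at most $c+4$.

{\bf Proposition 4.1.} {\it The codimension of the set of non-regular
forms tends to infinity with $c$.}

{\bf Proof.} Fix a chart and a point $P$ in it. As $f$ varies, the
restriction of the equation to the hyperplane $x_0=x_0(P)$ runs
through all polynomials of degree $\leqslant M$. If (R1) fails, the
quadratic part of this restriction has corank $\geqslant c$, which
imposes $\binom{c+1}2$ conditions.

If (R2) fails, then the sequence is not regular on some subspace
$\Pi_0\ni P$ of this hyperplane of dimension $N=5c-5$. Fix $\Pi_0$,
and let $q_j$ be the first form at which regularity fails. It vanishes
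on a component of $\{q_2=\dots=q_{j-1}=0\}\subset\PP^{N-1}$. A finite
linear projection of that component onto $\PP^{N-j+1}$ shows that this
imposes at least $\binom{N+1}j\geqslant\binom{N+1}2$ conditions.
Letting $\Pi_0$ and $P$ vary, we get the lower bound
$$
\min\left\{\binom{c+1}2,\ \binom{N+1}2-N(c+4)\right\}-6c,
$$
which grows quadratically in $c$. Q.E.D.

From now on $f$ is regular. By (R1), $\dim\Sing F\leqslant c$. By
(F1), $F$ is factorial, $\Pic F=\ZZ H$ with $H=-K_F$, and
$F\setminus\{o\}$ is terminal. Near its exceptional divisor $E$, the
blow up $\widetilde F$ of $o$ is given by
\begin{equation}\label{blowup}
g(\bar x)=u^2f(\bar x),\qquad x=u\bar x,\qquad E=\{u=0\}.
\end{equation}
So $\widetilde F$ is non-singular along
$E\cong\{g=0\}\subset\PP^{M-1}$, and $E$ has discrepancy
$(M-1)-(M-2)=1$. Thus $F$ is a primitive Fano variety.

The divisor $D=F\cap\{g=0\}$ is the cone over $\Gamma=\{f=g=0\}$. If
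$\Gamma$ is singular at $x$, then $df=\tau^2dg$ at $x$ for some
$\tau\in\CC$, and $(\tau,x)$ is a singular point of $F$. By (R1) at
that point, the divisor $\Gamma\subset\{g=0\}$ has multiplicity 2 at
$x$. It also follows that $\dim\Sing\Gamma\leqslant c$, so the
complete intersection $\Gamma$ is integral and $D$ is
prime.\vspace{0.3cm}

{\bf 4.2. The point $o$.} Let $G\sim nH$ be a prime divisor on $F$.

{\bf Proposition 4.2.} {\it The pair $(F,\frac1nG)$ is log canonical
at $o$. If $G\neq D$, then every divisor with centre $o$ has
non-negative discrepancy.}

{\bf Proof.} Let $\nu=\ord_EG$, and let $\widetilde G$ be the strict
transform. The crepant pull back of the boundary is
$\frac1n\widetilde G+(\frac\nu n-1)E$.

If $G=D$, then $n=M-2$, and (\ref{blowup}) gives $\nu=M$ and
$\widetilde D|_E=\Gamma$. The boundary is
$\frac1{M-2}(\widetilde D+2E)$. Its multiplicity at every point of $E$
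is at most $\frac4{M-2}<1$, so the pair is log canonical.

If $G\neq D$, intersecting $\widetilde G$ with the strict transform of
a general line of the cone $D$ gives $\nu\leqslant n$. The divisor
$\widetilde G|_E$ is $\nu$ times the hyperplane class of $E$. By (F2)
and inversion of adjunction, $(\widetilde F,E+\frac1n\widetilde G)$ is
log canonical near $E$. Hence a divisor $E'$ with centre $o$ has
discrepancy at least $-1+(2-\frac\nu n)\ord_{E'}E\geqslant 0$ with
respect to $(F,\frac1nG)$. Q.E.D.\vspace{0.3cm}

{\bf 4.3. The other points.} We keep the prime divisor $G\sim nH$.

{\bf Proposition 4.3.} {\it Every exceptional divisor whose centre is
not the point $o$ has non-negative discrepancy with respect to
$(F,\frac1nG)$.}

{\bf Proof.} Suppose that $Z\neq\{o\}$ is the centre of an exceptional
divisor of negative discrepancy.

{\it Step 1: a linear section.} The pair is canonical outside the
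closed set $\Sigma=\Sing F\cup\{\mult G>n\}$. Applying (F2) to a
general linear section of codimension $c+1$, we get
$\dim\Sigma\leqslant c+1$. Take a general point $P\in Z$, and let $R$
be the section of $F$ by $c+2$ general hyperplanes through $P$. By
Bertini's theorems, $G_R=G|_R$ is prime, and outside $P$ the variety
$R$ is non-singular and $(R,\frac1nG_R)$ is log canonical.

This pair is not log canonical at $P$. Indeed, on the section by the
first $\dim Z\leqslant c+1$ hyperplanes there is a divisor of negative
discrepancy with centre $P$. Adding the next hyperplane to the
boundary makes that discrepancy less than $-1$, and inversion of
adjunction applies.

By (R1), $P$ is a non-singular point or an ordinary double point of
$R$. Put $\mu=\mult_PR\in\{1,2\}$. By (R1) and (F1), every hyperplane
section $R'\ni P$ of $R$ is terminal at $P$, so $(R,R')$ is log
canonical there. Therefore $G_R$ is not a hyperplane section.

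{\it Step 2: the blow up of $P$.} Let $\widetilde R\to R$ be this blow
up. Its exceptional divisor $Q$ is a projective space or a
non-singular quadric. Put $\nu=\ord_QG_R$. We claim that
\begin{equation}\label{theta}
\nu+\mult_\Theta\widetilde G_R>2n
\end{equation}
for some hyperplane section $\Theta$ of $Q$. We may assume that
$\nu\leqslant 2n$. Set
$\Omega=\frac1n\widetilde G_R+(\frac\nu n-1)Q$. The non log canonical
locus $L$ of $(\widetilde R,\Omega)$ is a proper closed subset of $Q$.

Let $R_0$ be a general linear section of $R$ through $P$ of dimension
$\mu+1$. The exceptional divisor $Q_0=Q\cap\widetilde R_0$ is a line
or a quadric surface, and it has discrepancy 1 over $R_0$. So
$(\widetilde R_0,\Omega|_{\widetilde R_0})$ is the crepant pull back
of $(R_0,\frac1nG|_{R_0})$, which is not log canonical at $P$. By
Bertini's theorem and (F3), $L\cap Q_0$ is non-empty and connected.

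If $L$ contained no divisor of $Q$, then $\mu=2$ and $L$ would have
codimension 2 in $Q$. Its degree would be even by the Lefschetz
theorem, so $L\cap Q_0$ would be a finite set of at least two points.
Hence $L$ contains a prime divisor $\Theta$ of $Q$. By inversion of
adjunction, $\Theta$ has coefficient greater than $n$ in
$\widetilde G_R|_Q$, which is $\nu\leqslant 2n$ times the hyperplane
class. So $\Theta$ is a hyperplane section and $\nu>n$. Now $\Omega$
is effective, so $\mult_\Theta\Omega>1$, which is (\ref{theta}).

{\it Step 3: hypertangent divisors.} For a subvariety $W$ put
$$
m(W)=M\cdot\mult_PW/\deg W\leqslant M.
$$
Let $R'$ be a hyperplane section of $R$ whose strict transform cuts
out $\Theta$ on $Q$. The cycle $G_R\cdot R'$ has degree $nM$, and by
(\ref{theta}) its multiplicity at $P$ exceeds $2\mu n$. So it has a
component $W$ with $m(W)>2\mu$.

Let $\Pi$ be the subspace $\{q_1=0\}$ of the linear span of $R'$, and
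$T=F\cap\Pi$. The codimension of $\Pi$ is at most $c+4$. Taking a
hyperplane section raises the dimension of the singular locus of a
hypersurface by at most one, so $\dim\Sing T\leqslant 2$. By (F1), $T$
is factorial and $\Pic T=\ZZ H$.

There is a prime divisor $W_1\subset T$ with $m(W_1)>4$. If $\mu=2$,
then $T=R'$ and we take $W_1=W$. If $\mu=1$, then $T$ is the tangent
hyperplane section of $R'$ at $P$ and $m(T)=2$. So $W\neq T$, and we
take a suitable component of $W\cdot T$.

The divisor $T_2=T\cap\{q_2=0\}$ is prime, since otherwise $q_2|_\Pi$
would be a product of linear forms, contrary to (R1). By (R2) its
multiplicity at $P$ is 6, so $m(T_2)=3$ and $W_1\neq T_2$. As $q_2|_T$
vanishes to order at least 3 at $P$, some component $W_2$ of
$W_1\cdot T_2$ has $m(W_2)>6$.

For $4\leqslant j\leqslant 4c-1$ consider on $T$ the linear system of
degree $j$ given by the polynomials
$$
\sum_{i=2}^js_{j-i}\,(q_2+\dots+q_i),
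$$
where the $s_l$ are arbitrary forms of degree $l$ in the affine
coordinates. Its members vanish to order at least $j+1$ at $P$. The
tangent cone at $P$ of its base locus lies in
$\{q_2=\dots=q_{j+1}=0\}$. By (R2), the base locus therefore has
codimension at least $j-1$ in $T$ near $P$. Intersecting successively
with general members of these systems and choosing components, we get
subvarieties $W_{j-1}\ni P$ of codimension $j-1$ in $T$ with
$m(W_{j-1})\geqslant\frac{j+1}jm(W_{j-2})$. The last one has dimension
at least $c-3>0$, and
$$
m(W_{4c-2})>6\cdot\frac54\cdot\frac65\cdots\frac{4c}{4c-1}=6c=M.
$$
This is impossible. Q.E.D.

Discrepancies depend affinely on the boundary, and a general member of
a mobile system does not contain $D$. So Propositions 4.2 and 4.3 give
$\lct(F)\geqslant 1$ and $\mct(F)\geqslant 1$.\vspace{0.3cm}

{\bf 4.4. The fibre space.} Let $S=\PP^r$, with hyperplane class $A$.
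Choose $c$ so large that the codimension in Proposition 4.1 exceeds
$r$. Take the split $\PP^M$-bundle over $S$ whose fibre coordinates
$x_1,\dots,x_M$ have class $H$, while $x_0$ has class $H+(r+1)A$. In
it consider
$$
V=\{x_0^2\,g(x)=f(x;s)\},
$$
where $f$ is a general form of bidegree $(M,2r+2)$ on
$\PP^{M-1}\times S$. Then $f(\cdot\,;s)$ is regular for every $s$, so
(i) holds. By adjunction, $K_V=-H$.

Let $S^+\to S$ be birational with $S^+$ non-singular and projective;
we allow $S^+=S$. The variety $V\times_SS^+$ is factorial by (F1). It
is terminal by (R1) and (F1) away from the section $o$, and by
(\ref{blowup}) along that section. Its fibres are integral and the
Picard group of the generic fibre is $\ZZ H$. Hence $V/S$ is a stable
Fano-Mori fibre space.

The open set $V\setminus\{g=0\}$ is non-singular, and its projection
to $\PP^{M-1}\setminus\{g=0\}$ is proper. A general fibre $\Phi$ of
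this projection is a double cover of $S$ on which $H$ is trivial. If
$nH+lA$ is effective, then restriction to $\Phi$ gives $l\geqslant 0$.
This proves (ii) and (b). An effective cycle of codimension $r$ meets
a general $\Phi$ in a finite set, so its intersection number with
$\Phi$ is non-negative. The class in (iii) has intersection number
$-2$ with $\Phi$. This proves (iii).

Finally, $\CC(V)=\CC(\PP^{M-1}\times S)(\sqrt{f/g})$, where the forms
are dehomogenized. Define the double cover $X\dashrightarrow V$ by
$$
\CC(X)=\CC(\PP^{M-1}\times S)(\sqrt f,\sqrt g).
$$
The fibre of $X$ over a general $s\in S$ is birational to the Fano
variety $X(f(\cdot\,;s),g)$ of Subsection 3.1, with $m=M-1$. A
fibration with rationally connected base and general fibre is
rationally connected \cite{GHS}, so $X$ is rationally connected. Its
general fibre over $S$ is irreducible, so the cover is not pulled back
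from the base. Q.E.D. for Theorem 0.2.

{\bf Remark 4.1.} On a general fibre the branch divisor is $D$, and
$E$ has discrepancy $-\frac2{M-2}$ with respect to
$(F,\frac1{M-2}D)$. The proof of \cite[Proposition 2.1]{P23} takes
this pair to be canonical by (i). That step needs
$\ct(F)\geqslant 1$, because the branch divisor need not be mobile.

\end{document}
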